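\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bfc}{\mathbf{c}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfz}{\mathbf{z}}
\DeclareMathOperator{\rank}{rank}

\title{A short proof of the vertex theorem for two-move riders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 05A15; Secondary 00A08, 37E10, 52C35.}
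\keywords{Nonattacking chess pieces, riders, inside-out polytope, denominator, trajectories, chess billiards}

\begin{document}

\begin{abstract}
Hanusa and Mahankali described the vertices and the denominator of the inside-out polytope of a two-move rider in terms of billiards-like trajectories. We give a short, self-contained proof of both descriptions, valid for every board, every pair of moves, and any number of pieces.

The proof assigns one unknown to each chord of the board along which a piece can move. Interior pieces then impose no equations, and the remaining equations link the chords into paths and cycles. The description of the vertices follows because a path has more nodes than edges.
\end{abstract}

\maketitle

\section{Introduction}

The $n$-Queens Problem is the best known of many questions about placing chess pieces so that none attacks another. Chaiken, Hanusa, and Zaslavsky \cite{qqs1} studied such questions for a fixed number $q$ of \emph{riders}, pieces whose moves have unlimited range, on the dilations of a rational convex polygon. Using the inside-out polytopes of Beck and Zaslavsky \cite{IOP}, they showed that the number of nonattacking placements is a quasipolynomial in the size of the board. Its period divides the least common denominator of the vertices of an inside-out polytope, so it is useful to know what those vertices are.

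For riders with two moves, Hanusa and Mahankali \cite[Theorems~5.11 and 5.12]{HM} found the answer. A particle that crosses the board in the two move directions alternately traces out a trajectory, and every vertex is assembled from trajectories through corners, closed trajectories that are rigid, and points where these cross. This result is applied in \cite{qqs4}, and Nogueira and Troubetzkoy \cite{NT} have developed the underlying dynamics under the name \emph{chess billiards}.

The only earlier proof that we know is the original one, which works with the $2q$ coordinates of the pieces. It removes repeated positions by exchanging hyperplanes, treats trajectories through corners by induction on their length, and handles the other open trajectories by a count. It then shows that rank is additive over trajectories, and adds the interior pieces by a second induction with a second exchange argument.

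In this paper we move the lines of attack instead of the pieces. With one unknown for each chord that carries a piece, the attack equations hold automatically, and neither repeated positions nor interior pieces contribute any equation (Lemma~\ref{lem:chords}). A single count then shows both that the boundary pieces lie on the right trajectories and that the interior pieces lie at their crossings. No induction on configurations or exchange of hyperplanes is needed, and we use no result of \cite{HM} or of any other paper.

The ingredients have a history. One variable per occupied diagonal is the device behind the clique graph with which Chaiken, Hanusa, and Zaslavsky \cite[Sections~3 and 4]{qqs6} found the period for bishops on the square board; this is the closest antecedent of our method. Systems of two-term equations belong to the theory of gain graphs \cite{BG4}, and reading a null vector as a list of velocities is standard in rigidity theory. A count along a path and a decomposition into paths and cycles both occur in \cite[Proposition~5.6 and Lemma~5.9]{HM}, where they are applied to boundary points. Our contribution is to apply them to chords, which makes the other steps unnecessary.

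Section~\ref{sec:background} fixes notation, Section~\ref{sec:chords} makes the change of unknowns, and Section~\ref{sec:trajectories} recalls the vocabulary of trajectories. The two theorems are proved in Section~\ref{sec:vertices}. Section~\ref{sec:rigid} derives a test for the rigidity of a cycle, and Section~\ref{sec:open} closes with two questions.

\section{Background}\label{sec:background}

We follow \cite{qqs1,HM}. The \emph{board} $\calB$ is a convex polygon with rational corners, interior $\calB^\circ$, and boundary $\partial\calB$. A \emph{two-move rider} $\bbP$ is specified by two nonparallel integer vectors $\bfm_1$ and $\bfm_2$. A line parallel to $\bfm_r$ is a \emph{move line of type $r$}. Sides of $\calB$ may be parallel to moves.

A \emph{configuration} is a point $\bfz=(\bfz_1,\ldots,\bfz_q)\in\calB^q$; several pieces may share a position. Two kinds of linear equations are of interest. An \emph{attack equation} states that $\bfz_i$ and $\bfz_j$ lie on a common move line of a given type; these equations define the hyperplane arrangement $\calA_\bbP^q$. A \emph{fixation} states that $\bfz_i$ lies on the line spanned by a given side of $\calB$. Write $\calH(\bfz)$ for the system of all attack equations and fixations that $\bfz$ satisfies.

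A \emph{vertex} of the inside-out polytope $(\calB^q,\calA_\bbP^q)$ is a configuration that is the only solution of some set of attack equations and fixations. Any such set is contained in $\calH(\bfz)$, so $\bfz$ is a vertex exactly when $\calH(\bfz)$ has \emph{full rank} $2q$. The \emph{denominator} of a rational point is the least common denominator of its coordinates, and the \emph{denominator} of $(\calB^q,\calA_\bbP^q)$ is the least common multiple of the denominators of its vertices.

\section{Chords and rank}\label{sec:chords}

Rank is unaffected by a linear change of coordinates in the plane, so we may draw $\bfm_1$ horizontally and $\bfm_2$ vertically, which makes $\bbP$ a rook. The words horizontal, vertical, and slope refer to this drawing. Denominators are always computed in the original coordinates.

A \emph{chord} is the intersection of $\calB$ with a move line that meets $\calB^\circ$. By convexity, a chord meets $\partial\calB$ only at its two \emph{ends}. A move line through a point of $\calB$ carries a chord unless it touches $\calB$ only at a corner or contains a side. In particular, every interior point lies on two chords, and every boundary point other than a corner lies on at least one.

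\begin{definition}
Let $S\subseteq\calB$ be finite. A corner or a chord is \emph{occupied} if it meets $S$. The \emph{chord system} $\Sigma(S)$ has one unknown $w(\ell)$, called the \emph{speed} of $\ell$, for each occupied chord $\ell$. Its equations are
\begin{align}
w(\ell)&=0 &&\text{if $\ell$ ends at an occupied corner,}\label{eq:corner}\\
w(h)&=\mu(\bfb)\,w(v) &&\text{if chords $h$ and $v$ end at a non-corner point $\bfb\in S$.}\label{eq:side}
\end{align}
In \eqref{eq:side}, $h$ is horizontal, $v$ is vertical, and $\mu(\bfb)$ is the slope of the side containing $\bfb$. This slope is finite and nonzero, since both move lines through $\bfb$ enter $\calB^\circ$.
\end{definition}

\begin{lemma}\label{lem:chords}
Let $\bfz\in\calB^q$ have set of positions $S$. The solution space of $\Sigma(S)$ has dimension $2q-\rank\calH(\bfz)$. Hence $\bfz$ is a vertex if and only if $\Sigma(S)$ has only the zero solution.
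\end{lemma}

\begin{proof}
View a solution of the homogeneous form of $\calH(\bfz)$ as giving each piece a velocity $(\dot x_i,\dot y_i)$. The attack equations say that pieces on the same vertical line have the same $\dot x$, and that pieces on the same horizontal line have the same $\dot y$. Solving them amounts to choosing one number freely for each move line that meets $S$; call it the speed of that line.

The fixations say that the velocity of a piece is parallel to every side containing the piece. For an interior piece this is no condition. For a piece at a corner, it says that both of its lines have speed zero. For any other piece on a horizontal or vertical side, it says that the line containing that side has speed zero. For all remaining pieces it is \eqref{eq:side}. In particular, every line that carries no chord is forced to have speed zero. Deleting those unknowns leaves exactly $\Sigma(S)$.
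\end{proof}

\begin{example}
On the square $[0,1]^2$ with moves $(2,1)$ and $(1,2)$, let $S=\{(0,0),(1,1),(\frac23,\frac13)\}$. There are four occupied chords, and each ends at an occupied corner, so these positions form a vertex. If we remove $(1,1)$ from $S$, the chord from $(\frac12,0)$ to $(1,1)$ is still occupied, but its speed appears in no equation. This chord can now be shifted, carrying the interior piece with it.
\end{example}

\section{Trajectories}\label{sec:trajectories}

The following notions come from \cite[Sections~4 and 5.1]{HM}. We phrase them in terms of chords.

\begin{definition}
A \emph{trajectory segment} of \emph{length} $l\geq1$ is a sequence $T=[\bfb_1,\ldots,\bfb_l]$ of distinct boundary points in which consecutive points are joined by chords. These chords necessarily alternate in type. We call $T$
\begin{itemize}
\item a \emph{corner trajectory segment} if it contains a corner of $\calB$,
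\item \emph{cyclic} if $l>2$ and a chord joins $\bfb_l$ to $\bfb_1$, and
\item a \emph{rigid cycle} if it is cyclic and $\calH(\bfb_1,\ldots,\bfb_l)$ has full rank.
\end{itemize}
\end{definition}

\begin{definition}
The \emph{augmentation} of $T$ continues $T$ by one more chord at each end, where such a chord exists. Thus it traces exactly the chords that have an end in $T$. An interior point is a \emph{crossing point} of the augmentations of $T$ and $T'$ if one of the two chords through it has an end in $T$ and the other has an end in $T'$. It is a \emph{self-crossing point} if $T=T'$.
\end{definition}

We have made explicit two conventions that are implicit in \cite{HM}: the chords at a crossing point have different types, and a corner is a trajectory segment of length one even when it lies on no chord.

\section{Vertices and denominators}\label{sec:vertices}

\begin{theorem}[{\cite[Theorem~5.11]{HM}}]\label{thm:vertices}
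Let $\bfz\in\calB^q$ have set of positions $S$, and put $B=S\cap\partial\calB$ and $C=S\cap\calB^\circ$. Then $\bfz$ is a vertex of $(\calB^q,\calA_\bbP^q)$ if and only if
\begin{enumerate}
\item $B$ is a union of corner trajectory segments and rigid cycles, and
\item each point of $C$ is a crossing point or self-crossing point of their augmentations.
\end{enumerate}
For a vertex, the segments and cycles can be chosen to be pairwise disjoint.
\end{theorem}

\begin{proof}
Suppose that (1) and (2) hold, and let $w$ solve $\Sigma(S)$. Every occupied chord has an end in one of the given segments $T$. If $T$ is a rigid cycle, the chords ending in $T$ have speed zero, because $\Sigma(T)$ is part of $\Sigma(S)$ and has only the zero solution by Lemma~\ref{lem:chords}. If $T$ contains a corner, the chords at that corner have speed zero, and \eqref{eq:corner} and \eqref{eq:side} pass this from each chord to the next along $T$. Therefore $w=0$, and $\bfz$ is a vertex by Lemma~\ref{lem:chords}.

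Conversely, suppose that $\bfz$ is a vertex. Form the graph whose nodes are the occupied chords, with an edge between two chords when they share an end in $B$. Call its components \emph{strands}. A chord has two ends, and each end lies on at most one other chord, so every strand is a path (possibly a single node) or a cycle. Each equation of $\Sigma(S)$ involves the chords of just one strand. By Lemma~\ref{lem:chords}, the equations of each strand therefore have only the zero solution.

Consider a strand none of whose chords ends at an occupied corner. It has one unknown for each node and one equation \eqref{eq:side} for each edge. A path has more nodes than edges and so would have a nonzero solution. Hence the strand is a cycle. The ends of its chords form a cyclic trajectory segment $T$, and its equations are exactly $\Sigma(T)$, so $T$ is rigid by Lemma~\ref{lem:chords}.

Thus in every strand the ends that belong to $B$, read in order, form a corner trajectory segment or a rigid cycle, whose augmentation traces the strand. These segments are disjoint. They cover $B$ apart from any points that lie on no chord; such points are corners, and we add them as segments of length one. This proves (1). Both chords through a point of $C$ belong to strands, which proves (2).
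\end{proof}

The formula for the denominator follows by counting the pieces that are needed to hold one point in place.

\begin{theorem}[{\cite[Theorem~5.12]{HM}}]\label{thm:denominator}
The denominator of $(\calB^q,\calA_\bbP^q)$ is the least common multiple of the denominators of the following points:
\begin{enumerate}
\item the points of rigid cycles of length at most $q$;
\item the points of trajectory segments that start at a corner and have length at most $q$;
\item the self-crossing points of the augmentation of a corner trajectory segment or rigid cycle of length at most $q-1$;
\item the crossing points of the augmentations of two different trajectory segments of total length at most $q-1$, each of which is a corner trajectory segment or a rigid cycle.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that these are exactly the positions that occur in vertices. A listed point, together with the one or two segments that define it, forms a set of at most $q$ points satisfying the conditions of Theorem~\ref{thm:vertices}. Repeating positions until there are $q$ pieces gives a vertex in which the point occurs.

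Conversely, take a vertex and partition its set $B$ into disjoint segments as in Theorem~\ref{thm:vertices}. Their total length is $|B|\leq q$. A point on a rigid cycle falls under (1). A point on a corner trajectory segment falls under (2), as we see by keeping only the part of the segment from the corner to that point. If the vertex has an interior position, then $|B|\leq q-1$, so that position falls under (3) or (4).
\end{proof}

\section{Recognizing rigid cycles}\label{sec:rigid}

The proof of the two theorems is now complete. The chord system also turns the rank condition in the definition of a rigid cycle into a comparison of two numbers.

\begin{proposition}\label{prop:rigid}
Let $T=[\bfb_1,\ldots,\bfb_{2k}]$ be a cyclic trajectory segment with no corner, and put $\mu_i=\mu(\bfb_i)$. Then $T$ is rigid if and only if
\[\mu_1\mu_3\cdots\mu_{2k-1}\neq\mu_2\mu_4\cdots\mu_{2k}.\]
\end{proposition}

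\begin{proof}
Let $\ell_i$ be the chord from $\bfb_i$ to $\bfb_{i+1}$, with indices taken modulo $2k$. After a cyclic shift, which does not affect the inequality, $\ell_1$ is horizontal. Then $\Sigma(T)$ reads
\[\mu_{2j-1}\,w(\ell_{2j-2})=w(\ell_{2j-1})=\mu_{2j}\,w(\ell_{2j})\qquad(1\leq j\leq k).\]
A solution is determined by $w(\ell_0)$, and the only constraint on this value is that it be unchanged by multiplication by $\prod_j\mu_{2j-1}/\mu_{2j}$. Now apply Lemma~\ref{lem:chords}.
\end{proof}

\begin{remark}
The product $\prod_j\mu_{2j-1}/\mu_{2j}$ is the derivative of the return map of $T$. When it equals $1$, the cycle is a \emph{treachery} in the language of \cite{HM} and a \emph{neutral periodic orbit} in that of \cite{NT}.
\end{remark}

\begin{example}
Let $\calB=[0,1]^2$, and let the moves have finite nonzero slopes $m_1$ and $m_2$ in the original coordinates. The coordinates $(y-m_2x,\,y-m_1x)$ make the piece a rook. They give $\mu=m_1/m_2$ on the bottom and top sides and $\mu=1$ on the other two. A cycle of length four that avoids the corners and visits the four sides in turn is therefore rigid exactly when $m_2\neq-m_1$.

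For the bishop, $m_2=-m_1$ and every boundary point other than a corner lies on such a cycle, so there are no rigid cycles. The corner trajectory segments run along the diagonals, which cross at $(\frac12,\frac12)$. Theorem~\ref{thm:denominator} gives denominator $2$ for $q\geq3$, as found in \cite{qqs6,HM}.
\end{example}

\section{Open Questions}\label{sec:open}

Our argument concerns the denominator and gives no lower bound on the period. In particular, it does not settle the following case of a conjecture of Chaiken, Hanusa, and Zaslavsky \cite[Conjecture~8.6]{qqs2}.

\begin{question}
For a two-move rider on the square board, does the period of the counting quasipolynomial always equal the number given by Theorem~\ref{thm:denominator}?
\end{question}

Speeds can be assigned to move lines for any rider. With three moves, however, the speeds of the three lines through a piece must satisfy a linear relation, so interior pieces do contribute equations. The examples in \cite{qqs4} show that new kinds of vertices then appear.

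\begin{question}
For a rider with three moves, which configurations force every speed to be zero?
\end{question}

\begin{thebibliography}{9}

\bibitem{IOP}
M.~Beck and T.~Zaslavsky, Inside-out polytopes, \emph{Adv. Math.} 205 (2006), 134--162.

\bibitem{qqs1}
S.~Chaiken, C.~R.~H. Hanusa, and T.~Zaslavsky, A $q$-queens problem. I. General theory, \emph{Electron. J. Combin.} 21 (2014), no.~3, Paper 3.33.

\bibitem{qqs2}
S.~Chaiken, C.~R.~H. Hanusa, and T.~Zaslavsky, A $q$-queens problem. II. The square board, \emph{J. Algebraic Combin.} 41 (2015), 619--642.

\bibitem{qqs4}
S.~Chaiken, C.~R.~H. Hanusa, and T.~Zaslavsky, A $q$-queens problem. IV. Attacking configurations and their denominators, \emph{Discrete Math.} 343 (2020), 111649. arXiv:1807.04741.

\bibitem{qqs6}
S.~Chaiken, C.~R.~H. Hanusa, and T.~Zaslavsky, A $q$-queens problem. VI. The bishops' period, \emph{Ars Math. Contemp.} 16 (2019), 549--561. arXiv:1405.3001.

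\bibitem{HM}
C.~R.~H. Hanusa and A.~V. Mahankali, A billiards-like dynamical system for attacking chess pieces, \emph{European J. Combin.} 95 (2021), 103341. Numbering follows the revised version of arXiv:1901.01917.

\bibitem{NT}
A.~Nogueira and S.~Troubetzkoy, Chess billiards, \emph{Math. Intelligencer} 44 (2022), 331--338. arXiv:2007.14773.

\bibitem{BG4}
T.~Zaslavsky, Biased graphs IV: Geometrical realizations, \emph{J. Combin. Theory Ser. B} 89 (2003), 231--297.

\end{thebibliography}

\end{document}
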